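\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iR}{\mathcal{R}}

\begin{document}

\title[Gaussian fields without independence or regularity]{Packing dimension of Gaussian random fields with drift, without independence or regularity}
\author{Claude}
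\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a centered Gaussian random field in $\R^d$ with continuous paths, let $f$ be a Borel drift, and let $A$ be an analytic set. Balka computed the packing dimension of the image and the graph of $X+f$ over $A$ when $X$ is regular and has independent coordinates, and asked whether independence can be dropped. We show that his formula needs both hypotheses, and we prove formulas that do not.

A formula in terms of coverings by ellipsoids holds for every field with independent coordinates and for every field in the plane. It fails in $\R^3$. A second formula, in terms of hitting probabilities, holds for every field in $\R^d$ once the Kakeya estimate is known in $\R^{d+1}$. Its validity for all $d$ implies the Kakeya conjecture for packing dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Theorem}
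We write $\Dim$ for packing dimension, $|E|$ for Lebesgue measure, and $h^*(t)=(t,h(t))$ for the graph map of $h$. In $\R^m$ let $B_r$ be the closed ball of radius $r$ about the origin, and let $D_r=(-r,r)^m$. Ellipsoids and rectangles are centered at the origin. The norm with unit ball $R$ is $\|\cdot\|_R$, and $\diam_R$ is the diameter in this norm.

Consider a centered Gaussian field $X\colon\R^n\to\R^d$ with continuous paths, a Borel map $f\colon \R^n\to\R^d$, and a non-empty analytic set $A\subset\R^n$. Let $Z$ be $X+f$ or $(X+f)^*$, and let $\R^m$ be its target space. Balka \cite{B} proved that $\Dim Z(A)$ is almost surely equal to
\[
\Dim_Z A=\sup_\mu\,\sup\Big\{\gamma:\liminf_{r\to0+}r^{-\gamma}\,\E\mu\{s:|Z(s)-Z(t)|\le r\}=0\text{ for $\mu$-a.e.\ }t\Big\},
\]
where $\mu$ runs over the probability measures with compact support in $A$. He made two assumptions. The coordinates of $X$ are independent, and $X$ is \emph{regular} on $A$. The latter means that $A$ is a countable union of sets on each of which
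\begin{equation}\label{e:reg}
(\E|X(s)-X(t)|^2)^{1/2}\le c_N\log^{-N}(1/|s-t|)
\end{equation}
for every $N$. He asked whether independence can be removed, and whether $Z(t)=f(t,X(t))$ can be allowed with a Borel map $f$.

Our formulas use the following two quantities.

\begin{definition}\label{d:main}
Call $E\subset\R^n$ \emph{admissible} if $E$ and $f(E)$ are bounded. For such $E$ let
\[
V_Z(E,r)=\E|Z(E)+D_r|=\int_{\R^m}\P(x\in Z(E)+D_r)\,\mathrm dx .
\]
Let $C_Z(E,r)$ be the infimum of $\sum_j|R_j|$ over all finite decompositions $E=\bigcup_jS_j$ and all ellipsoids $R_j\supset B_r$ such that
\begin{equation}\label{e:fit}
\E\diam_{R_j}Z(S_j)\le1 .
\end{equation}
For $\Phi\in\{V,C\}$ define
\[
\overline{\dim}{}^{\Phi}_ZE=m+\limsup_{r\to0+}\frac{\log\Phi_Z(E,r)}{\log(1/r)},\qquad
\Dim^\Phi_ZA=\inf\sup_k\overline{\dim}{}^\Phi_ZA_k,
\]
with the infimum taken over countable decompositions of $A$ into admissible sets $A_k$.
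\end{definition}

The coverings in $C_Z$ are deterministic. By Talagrand's majorizing measure theorem \cite{T}, the left side of \eqref{e:fit} is given up to a constant factor by an explicit functional of the drift and the covariance.

A \emph{$\delta$-tube} is the $\delta$-neighborhood of a unit segment.

\begin{definition}
Let $\mathrm K(k)$ be the following Kakeya estimate. For each $\eps>0$ there is an $\eta>0$ such that, for all small $\delta$,
\[
\Big|\bigcup_TY(T)\Big|\ge\delta^\eps\sum_T|T|
\]
whenever the $T$ are $\delta$-tubes in the unit ball of $\R^{k+1}$ with $\delta$-separated directions, and the measurable sets $Y(T)\subset T$ satisfy $|Y(T)|\ge\delta^\eta|T|$.
\end{definition}

C\'ordoba \cite{Co} proved $\mathrm K(1)$, and Wang and Zahl \cite[Theorem~1.2]{WZ} proved $\mathrm K(2)$.

\begin{mt}
Let $X\colon\R^n\to\R^d$ be a centered Gaussian field with almost surely continuous paths, let $f\colon\R^n\to\R^d$ be Borel, and let $A\subset\R^n$ be non-empty and analytic. Let $Z=X+f$ or $Z=(X+f)^*$.
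\begin{enumerate}[\rm(a)]
\item If the coordinates of $X$ are independent, or if $d\le2$, then almost surely
\[\Dim Z(A)=\Dim_Z^CA=\Dim^V_ZA.\]
\item Suppose that the coordinates of $X$ can be grouped into independent blocks, and that $\mathrm K(k)$ holds for each block size $k$. (This is automatic for $k\le 2$.) Then almost surely
\[\Dim Z(A)=\Dim_Z^VA.\]
\end{enumerate}
\end{mt}

Part (a) is unconditional and assumes no regularity. In part (b) we may always take a single block. The statement $\mathrm K(k)$ follows from the Kakeya maximal conjecture, and hence from Sogge's local smoothing conjecture (see \cite{Tao}). OpenAI has announced a proof of the latter in all dimensions; see the account in \cite{XW}. Granting that announcement, \emph{the formula in {\rm(b)} holds for every continuous Gaussian field in every dimension}. We have not checked the announced proof, and we do not use it elsewhere.

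In two cases the covering formula becomes simpler.

\begin{corollary}\label{c:forms}
In the Main Theorem~{\rm(a)} the following changes do not affect $\Dim^C_ZA$.
\begin{enumerate}[\rm(i)]
\item For independent coordinates, $C_Z(E,r)$ may be replaced by
\[\inf\Big\{\sum_j\prod_{i=1}^m\big(r+\E\diam Z_i(S_j)\big):E=\bigcup_jS_j\Big\}.\]
\item If $X$ is regular on $A$, then \eqref{e:fit} may be replaced by the two-point condition $\E\|Z(s)-Z(t)\|_{R_j}^2\le1$ for all $s,t\in S_j$.
\end{enumerate}
\end{corollary}

The next theorem shows that the formula of \cite{B} extends in neither of the directions asked about there. It also shows that the restrictions in our Main Theorem have a reason.

\begin{theorem}\label{t:ex}
\begin{enumerate}[\rm(i)]
\item The equality $\Dim X(A)=\Dim_XA$ fails for some linear Gaussian field $X\colon\R^2\to\R^2$.
\item For Brownian motion $X$ and some continuous $f$, the dimension of the image of $[1,2]$ under $t\mapsto f(t,X(t))$ is not almost surely constant.
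\item For each fixed $N\ge1$ there are a continuous real Gaussian process $X$ and a compact set $A\subset\R$, on which \eqref{e:reg} holds with this $N$, such that almost surely $\Dim X^*(A)>\Dim_{X^*}A$.
\item The equality $\Dim X(A)=\Dim_X^CA$ fails for some linear Gaussian field $X\colon\R^3\to\R^3$.
\item Suppose that the formula in the Main Theorem~{\rm(b)} holds for all continuous Gaussian fields in all dimensions. Then every compact subset of a Euclidean space containing a unit segment in every direction has full packing dimension.
\end{enumerate}
\end{theorem}

One question remains open.

\begin{problem}
For $d\ge3$ and dependent coordinates, can $\Dim^V_ZA$ be expressed by coverings, perhaps with semialgebraic sets in place of ellipsoids?
\end{problem}

\subsection{Related work and further results}
Falconer and Howroyd \cite{FH} introduced dimension profiles to describe the packing dimension of typical projections. Xiao \cite{X} used them for fractional Brownian motion. Du, Miao, Wu and Xiao \cite{DMWX} treated regular fields with independent, identically distributed coordinates, and Balka \cite{B} added graphs, drifts and unequal coordinates. Charmoy, Peres and Sousi \cite{CPS} expressed the Minkowski dimension of a L\'evy process with drift through the expected volume of its sausage. The quantity $V_Z$ is modeled on their formula.

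F\"assler and Orponen \cite{FO} showed that maximal dimension is typical in certain special families of projections. For packing dimension we get this for all linear families.

\begin{corollary}\label{c:proj}
Assume that $d\le2$, or more generally that $\mathrm K(d)$ holds. Let $\mathcal M$ be a linear space of $d\times n$ matrices and let $A\subset\R^n$ be analytic. Then $\Dim M(A)=\max_{M'\in\mathcal M}\Dim M'(A)$ for almost every $M\in\mathcal M$.
\end{corollary}

The Main Theorem rests on two estimates at a single scale. They concern Gaussian fields, not necessarily centered, on a finite set $F$, and they are uniform in $F$.

\begin{theorem}\label{t:tail}
Let $Z\colon F\to\R^m$ be Gaussian with $\E\max|Z|\le1$. Suppose that its coordinates form independent blocks whose sizes $k$ satisfy $\mathrm K(k)$. For each $\eps>0$ there are $\eta,r_0>0$, depending only on $m$ and $\eps$, such that
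\[\P\big(|Z(F)+D_r|<r^\eps V_Z(F,r)\big)\le r^\eta\qquad(0<r<r_0).\]
\end{theorem}

\begin{theorem}\label{t:cover}
Let $Z\colon F\to\R^m$ be Gaussian with $\E\max|Z|\le1$. Suppose that its coordinates are independent or that $m=2$. For each $\eps>0$ there is an $r_0=r_0(m,\eps)>0$ such that
\[V_Z(F,r)\ge r^\eps C_Z(F,r)\qquad(0<r<r_0).\]
\end{theorem}

The planar case of Theorem~\ref{t:cover} can be read as a Kakeya estimate for planes of codimension two in a Gaussian space of arbitrary dimension. The Kakeya problem for such planes in $\R^n$ is studied by Lai, Pang, Sethi and Wang \cite{LPSW}; we do not use their results.

\subsection{Overview}
The Kakeya estimate implies that, along a line in the space of sample paths, the volume of the $r$-neighborhood of the image satisfies an inequality of Remez type. Nazarov, Sodin and Volberg \cite{NSV} showed how such an inequality passes to Gaussian measures in any dimension. This gives Theorem~\ref{t:tail}.

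We first prove Theorem~\ref{t:cover} for index sets that are not too large. Independent coordinates need only a second moment. In the plane we use the Wang--Zahl theorem, and verify its hypothesis by a high--low frequency decomposition as in Guth, Solomon and Wang \cite{GSW}. We then reach arbitrary index sets by showing that a covering which works for about $\log^4(1/r)$ independent samples yields a deterministic covering. This step uses the log-concavity of Gibbs weights, an idea that also appears in the solution of Talagrand's convexity problem by Hua, Song and Tudose \cite{HST}. The product argument in Theorem~\ref{t:ex}(v) is similar to one of Keleti \cite{Ke}.

\subsection{Organization}
Section~\ref{s:pre} lists the results we quote. Section~\ref{s:main} proves Theorem~\ref{t:tail}, the Main Theorem and the corollaries, taking Theorem~\ref{t:cover} for granted. That theorem is proved in Section~\ref{s:cover}, and Theorem~\ref{t:ex} in Section~\ref{s:ex}.

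\section{Preliminaries}\label{s:pre}

Throughout, $r$ is small and $\ell=\log(1/r)$. For a map $g\colon F\to\R^m$ we write
\[g_{st}=g(s)-g(t),\qquad\|g\|=\sup|g|,\qquad v(g)=|g(F)+D_r|.\]
Thus $r^m\le v(g)\lesssim(1+\|g\|)^m$. The notation $a\lesssim b$ means $a\le Cb$, and $a\lessapprox b$ means $a\le\ell^Cb$. Here $C$ may depend on the dimensions, on $\eps$, and on constants implicit in the hypotheses, but not on $r$ or $F$. The same holds for the required smallness of $r$.

An event of probability $O(e^{-c\ell^2})$ is called \emph{negligible}. By the Cauchy--Schwarz inequality, it contributes $o(r^m)$ to the expected volumes below.

Recall that $\overline{\dim}_ME=m+\limsup_{r\to0+}\log|E+D_r|/\log(1/r)$ for bounded $E\subset\R^m$. The packing dimension $\Dim E$ is the infimum of $\sup_i\overline{\dim}_ME_i$ over countable covers of $E$ by compact sets $E_i$.

\subsection{Gaussian inequalities}
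The first three facts below can be found in \cite{LT}, and the fourth in \cite{BL}.

\emph{Concentration.} An $a$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $ua$ with probability at most $2e^{-u^2/2}$. Hence the moments of a seminorm of a Gaussian vector are comparable. Also, the expected maximum of $J$ such functions exceeds the largest of their means by $O(a\sqrt{\log J})$. In particular,
\begin{equation}\label{e:max}
\E\diam_RZ(S)\lesssim\sqrt{\log(2\#S)}\,\max_{s,t\in S}(\E\|Z_{st}\|_R^2)^{1/2}.
\end{equation}

\emph{Sudakov's inequality.} If $G$ is a real centered Gaussian process with $\E\max_{s,t}G_{st}\le1$, then for $0<u\le1$ its index set splits into $\exp(O(u^{-2}))$ sets of $L^2$-diameter at most $u$.

\emph{Chevet's inequality.} If $G^1,\dots,G^k$ are independent copies of a real centered Gaussian process $G$ with $\max_t\E G(t)^2\le u^2$, then
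\[\E\max_t\Big(\sum_lG^l(t)^2\Big)^{1/2}\lesssim\E\max|G|+u\sqrt k.\]

\emph{The Brascamp--Lieb inequality.} A probability measure with a log-concave density relative to the standard Gaussian measure has covariance at most the identity.

\subsection{Two geometric theorems}
The following is the proposition in \cite[\S1]{NSV}, together with the remarks there on endpoints and on log-concave measures.

\begin{theorem}[Nazarov--Sodin--Volberg]\label{t:NSV}
Let $\gamma$ be a Gaussian measure conditioned on a convex body $\iF$. Let $\iE\subset\iF$ be closed and let $\Lambda>1$. Let $\iE_\Lambda$ be the set of $x\in\iE$ such that every segment in $\iF$ with endpoint $x$ has at least the proportion $1-1/\Lambda$ of its length in $\iE$. Then $\gamma(\iE_\Lambda)\le\gamma(\iE)^\Lambda$.
\end{theorem}

Two $\delta$-tubes are \emph{essentially distinct} if they share at most half of their volume. The next result is \cite[Corollary~1.10]{WZ}; see also \cite{GWZ}.

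\begin{theorem}[Wang--Zahl]\label{t:WZ}
For each $\eps>0$ there is a $K$ such that the following holds for small $\delta$. Consider a family of essentially distinct $\delta$-tubes $T$ in the unit ball of $\R^3$, with $\sum_{T\subset W}|T|\le\Delta|W|$ for all convex sets $W$. If the measurable sets $Y(T)\subset T$ satisfy $\sum|Y(T)|\ge\lambda\sum|T|$, then
\[\Big|\bigcup Y(T)\Big|\ge\delta^\eps\lambda^K\Delta^{-1}\sum|T|.\]
\end{theorem}

We call $Y(T)$ the \emph{shading} of $T$.

\section{The proof of the Main Theorem}\label{s:main}

\subsection{The volume is rarely far below its mean}

\begin{lemma}\label{l:line}
Assume $\mathrm K(k)$. For each $\eps>0$ there is an $\eta>0$ such that the following holds for small $r$. Let $F$ be finite, and let $g=(g',g'')\colon F\to\R^k\times\R^{m-k}$ and $h\colon F\to\R^k\times\{0\}$ satisfy $\|g'\|,\|h\|\le r^{-\eta}$. If $I\subset[0,1]$ is Borel and $|I|\ge r^\eta$, then
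\[v(g)\le r^{-\eps}\int_Iv(g+\lambda h)\,\mathrm d\lambda .\]
\end{lemma}

\begin{proof}
The slice of $(g+\lambda h)(F)+D_r$ over $y\in\R^{m-k}$ comes from the index set $\{t:y\in g''(t)+D_r\}$, which does not depend on $\lambda$. By Fubini's theorem we may therefore take $m=k$. Replace $F$ by a maximal subset on which the values of $g$ are $r$-separated. It is then enough to bound $r^k\#F$.

The set $\{1/\lambda:\lambda\in I,\ \lambda\ge r^\eta/2\}$ lies in $[1,2r^{-\eta}]$ and has measure at least $r^\eta/2$. So its intersection $U$ with some interval of length $1/2$ has $|U|\gtrsim r^{2\eta}$. Put $a=r^{3\eta}$ and $\delta=ar/10$. Over this interval consider the segments
\[u\mapsto\big(a(h(t)+ug(t)),\,u\big),\qquad t\in F.\]
They are almost vertical and have $\delta$-separated directions. After a vertical translation they extend to unit segments whose $\delta$-tubes lie in the unit ball.

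Shade each tube by the points with height in $U$ and horizontal distance less than $\delta$ from the segment. If $\eta$ is small, then $\mathrm K(k)$ gives
\[r^{\eps/2}\delta^k\#F\lesssim\int_U|a(h+ug)(F)+B_\delta|\,\mathrm du .\]
With $\lambda=1/u$, the integrand is at most $(au)^kv(g+\lambda h)$, and $|\mathrm du|=u^2\,\mathrm d\lambda$. Hence
\[r^k\#F\lesssim r^{-\eps/2-(k+2)\eta}\int_Iv(g+\lambda h)\,\mathrm d\lambda,\]
which suffices for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
Denote the blocks by $Z_1,\dots,Z_p$, and let $\Psi_j=\E(v(Z)\mid Z_1,\dots,Z_j)$. Take $\eta$ from Lemma~\ref{l:line}. We will show that
\begin{equation}\label{e:step}
\P(\Psi_j<r^{2\eps}\Psi_{j-1})\le2r^{\eta/2}.
\end{equation}
As $\Psi_0=V_Z(F,r)$ and $\Psi_p=v(Z)$, the theorem follows after renaming $\eps$ and $\eta$.

Condition on $Z_1,\dots,Z_{j-1}$. Outside a negligible event their norms are at most $1/r$. Then $\Psi_j=\Psi(Z_j)$, where $\Psi$ is continuous, $r^m\le\Psi(x)\lesssim(1/r+\|x\|)^m$, and $\E\Psi(Z_j)=\Psi_{j-1}$. Averaging over the later blocks shows that $\Psi$ satisfies the inequality of Lemma~\ref{l:line}.

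We may assume that $Z_j$ is not deterministic. Let $\iF$ be the set of $x$ in the affine support of $Z_j$ with $\|x\|\le r^{-\eta}/2$. Put
\[L=r^{2\eps}\Psi_{j-1},\qquad\iE=\{x\in\iF:\Psi(x)\ge L\},\qquad\Lambda=r^{-\eta}.\]
Let $x\in\iF\setminus\iE_\Lambda$. Either $\Psi(x)<L$, or there is a segment $[x,x+h]\subset\iF$ on a proportion at least $r^\eta$ of which $\Psi<L$. In both cases $\Psi(x)\le r^{-\eps}L$.

Suppose that $\P(Z_j\in\iF\setminus\iE)\ge r^{\eta/2}$. By Theorem~\ref{t:NSV} and concentration,
\[\P(\Psi(Z_j)>r^{-\eps}L)\le(1-r^{\eta/2})^\Lambda+\P(Z_j\notin\iF)\le2\exp(-r^{-\eta/2}).\]
Consequently $\Psi_{j-1}\le r^\eps\Psi_{j-1}+o(r^m)$. This is impossible, since $\Psi_{j-1}\ge r^m$. So \eqref{e:step} holds.
\end{proof}

\subsection{From one scale to packing dimension}

\begin{proof}[Proof of the Main Theorem]
We may assume that all paths of $X$ are continuous. In the case of graphs, the first $n$ coordinates of $Z$ are deterministic and form blocks of size one. For admissible $E$ we have $\E\sup_E|Z|<\infty$. By scaling, Theorems~\ref{t:tail} and~\ref{t:cover} apply uniformly to the finite subsets of $E$.

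We begin with (b). Let $E$ be admissible. Choose increasing finite sets $F_i\subset E$ such that $\bigcup_if^*(F_i)$ is dense in $f^*(E)$. Then $|Z(F_i)+D_r|$ increases to $|Z(E)+D_r|$ for every path. By Fatou's lemma, Theorem~\ref{t:tail} holds for $E$. Combine this with Markov's inequality and the Borel--Cantelli lemma along $r=2^{-j}$. We obtain
\begin{equation}\label{e:box}
\overline{\dim}_MZ(E)=\overline{\dim}{}^V_ZE\quad\text{almost surely.}
\end{equation}
The upper bound $\Dim Z(A)\le\Dim^V_ZA$ follows at once.

For the lower bound fix $s<\Dim^V_ZA$. As $f^*(A)$ is analytic, there are a Polish space $P$ and a continuous surjection $\pi\colon P\to A$ such that $f\circ\pi$ is continuous. Fix a countable base of $P$ consisting of sets $U$ with $\pi(U)$ admissible. Remove from $P$ all basic sets with $\Dim^V_Z\pi(U)\le s$.

Since $\Dim^V_Z$ is countably stable, the remaining closed set $P'$ is non-empty, and $\Dim^V_Z\pi(U\cap P')>s$ for every basic $U$ that meets $P'$. By \eqref{e:box}, almost surely $\overline{\dim}_MZ(\pi(U\cap P'))>s$ for all these $U$. Now cover $Z(A)$ by countably many compact sets. As $Z\circ\pi$ is continuous, Baire's theorem shows that one of them contains some $Z(\pi(U\cap P'))$ with $U\cap P'\neq\emptyset$. Thus $\Dim Z(A)\ge s$, and (b) is proved.

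For (a) it remains to show that, for admissible $E$ and small $r$,
\begin{equation}\label{e:CV}
r^\eps C_Z(E,r)\lesssim V_Z(E,r)\lesssim C_Z(E,r).
\end{equation}
If $(S,R)$ satisfies \eqref{e:fit} and $R\supset B_r$, then
\[\E|Z(S)+D_r|\le|R|\,\E(\sqrt m+\diam_RZ(S))^m\lesssim|R|.\]
This gives the second inequality.

By uniform continuity of $X$ and dominated convergence, there are a finite set $F\subset E$ and a map $q\colon E\to F$ with $\E\sup_t|Z(t)-Z(q(t))|\le r$. Then $C_Z(E,r)\le3^mC_Z(F,r)$. Theorem~\ref{t:cover} now gives the first inequality in all cases except graphs of planar fields. In that case let $Q$ run over the half-open grid cubes of side $r$ in $\R^n$. Then
\begin{align*}
C_Z(E,r)&\lesssim r^n\sum_QC_{X+f}(E\cap Q,r)\\
&\lesssim r^{n-\eps}\sum_QV_{X+f}(E\cap Q,r)\le r^{-\eps}V_Z(E,r).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:forms}]
(i) The ellipsoid with semi-axes $m(r+\E\diam Z_i(S))$ along the coordinate axes satisfies \eqref{e:fit} for $S$. Conversely, suppose that $(S,R)$ satisfies \eqref{e:fit}, and let $Z^0=Z-\E Z$. By Jensen's inequality $\diam_R(\E Z)(S)\le1$, so $\E\diam_RZ^0(S)\le2$. By independence and Jensen's inequality again, the box $Q$ with half-sides $r+\E\diam Z_i^0(S)$ lies in a bounded dilate of $R$. Cover $(\E Z)(S)$ by $O(|R|/|Q|)$ translates of $Q$, and split $S$ accordingly. Each piece contributes $O(|Q|)$ to the sum in (i). Hence the two set functions are comparable.

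(ii) Up to a constant, \eqref{e:fit} implies the two-point condition. On a bounded set where \eqref{e:reg} holds for all $N$, the $L^2$ covering numbers of $X$ at scale $u$ are at most $\exp(O(u^{-\eta}))$ for every $\eta>0$. Since $R\supset B_r$, the two-point condition and Dudley's entropy bound \cite{LT} give $\E\diam_RZ(S)\lesssim r^{-\eta}$. So the two set functions differ by a factor $r^{-o(1)}$ on such sets. Countable stability completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:proj}]
Let $M$ be a standard Gaussian element of $\mathcal M$, and let $Z(t)=Mt$. Fix $M_0\in\mathcal M$ and a bounded set $E$. Apply Lemma~\ref{l:line} to finite subsets of $E$, with $g=M_0$, $h=M-M_0$ and $I=[1/2,3/4]$. For $\lambda\in I$, the law of $M_0+\lambda(M-M_0)$ has a uniformly bounded density relative to the law of $M$. Taking expectations gives $|M_0(E)+D_r|\lesssim r^{-\eps}V_Z(E,r)$. Hence $\Dim M_0(A)\le\Dim_Z^VA$, and the right side is the almost sure value of $\Dim M(A)$.
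\end{proof}

\section{The proof of Theorem~\ref{t:cover}}\label{s:cover}

In this section $Z=f+X$ is a Gaussian field on a finite set $F$, with mean $f$. We say that $Z$ is of \emph{type I} if its coordinates are independent, and of \emph{type II} if $m=2$. We call $Z$ \emph{moderate} if $\log\#F\lessapprox1$ and $\E\|Z\|\lessapprox1$. The first two subsections prove the following.

\begin{proposition}\label{p:mod}
If $Z$ is moderate and of type I or II, then $C_Z(F,r)\le r^{-\eps}\E v(Z)$ for each $\eps>0$ and small $r$.
\end{proposition}

\subsection{Moderate fields with independent coordinates}
Let $Z$ be moderate. There is a measure $\nu$ on $F$ such that $C_Z(F,r)\lessapprox\nu(F)\lessapprox1$ and
\begin{equation}\label{e:frost}
\nu\{s:\E\|Z_{st}\|^2_R\le1\}\le|R|\quad\text{for all $t\in F$ and all ellipsoids $R\supset B_r$.}
\end{equation}
Indeed, take $\nu$ of maximal mass subject to \eqref{e:frost}. By linear programming duality, $\nu(F)$ is the least cost of a fractional cover of $F$ by the sets in \eqref{e:frost}, each with cost $|R|$. The greedy algorithm finds a true cover whose cost is larger by a factor $O(\log(2\#F))$; see \cite{Ch}. By \eqref{e:max}, dilating the ellipsoids by a factor $\lessapprox1$ gives \eqref{e:fit}. Finally, a single large ball $R$ in \eqref{e:frost} gives $\nu(F)\lessapprox1$.

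\begin{proof}[Proof of Proposition~\ref{p:mod} for type I]
Every real Gaussian variable $Y$, centered or not, satisfies
\[\P(|Y|\le2r)\lesssim r/(r+(\E Y^2)^{1/2}).\]
Fix $t$, and group the points $s$ according to the dyadic sizes $a_i$ of $r+(\E(Z_i)_{st}^2)^{1/2}$. There are $O(\ell^m)$ groups. By \eqref{e:frost} each has mass $O(\prod a_i)$, and in each we have $\P(Z_{st}\in D_{2r})\lesssim\prod(r/a_i)$. So $H=(\nu\times\nu)\{(s,t):Z_{st}\in D_{2r}\}$ satisfies $\E H\lessapprox r^m\nu(F)$.

The Cauchy--Schwarz inequality, applied to $x\mapsto\nu\{t:x\in Z(t)+D_r\}$, gives $v(Z)\ge r^m\nu(F)^2/H$. By Jensen's inequality, $\E v(Z)\gtrapprox\nu(F)\gtrapprox C_Z(F,r)$.
\end{proof}

\subsection{Moderate fields in the plane}
We need a weighted form of Theorem~\ref{t:WZ}.

\begin{lemma}\label{l:WZ}
For each $\eps>0$ there is an $\eta>0$ such that the following holds for small $r$. Let $\nu$ be a measure on a finite set $F$, let $r\le\rho\le1$, and let $y,z\colon F\to\R^2$ satisfy $\|y\|,\|z\|\lessapprox1$. Suppose that
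\[\nu\{s:y_{st}\in R,\ z_{st}\in R\}\le\Delta|R|\]
for all $t\in F$ and all rectangles $R\supset B_\rho$. Let $G$ be the set of $(t,\lambda)\in F\times[0,1]$ for which
\[\nu\{s:|y_{st}+\lambda z_{st}|\le\rho\}>r^{-\eps}\Delta\rho^2.\]
Then $G$ has measure at most $r^\eta\nu(F)$ with respect to $\nu\times\mathrm d\lambda$.
\end{lemma}

\begin{proof}
Suppose not. Split $F$ into at most $r^{-5}$ classes according to the grid cube of side $\rho$ containing $(y(t),z(t))$. By pigeonholing, we find $N$ classes with masses in some interval $[w,2w]$, whose cubes are separated by a large multiple of $\rho$, and which carry a part of $G$ of measure $\gtrapprox r^\eta\nu(F)$. In particular $r^\eta\nu(F)\lessapprox Nw\le\nu(F)$.

In each of these classes choose a point $t$, and form the tube
\[\{(x,\lambda):0\le\lambda\le1,\ |x-y(t)-\lambda z(t)|\le\rho\}.\]
Shade it at those heights $\lambda$ for which $(s,\lambda)\in G$ for some $s$ in the class. The average density of the shadings is $\gtrapprox r^\eta$.

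Let $W$ be a convex set containing some of the tubes, with horizontal slices $W_\lambda$. Convexity gives $W_{1/2}\supset(W_0+W_1)/2$ and $|W|\gtrsim|W_{1/2}|$. Choose a rectangle $R$ of area $O(|W_{1/2}|)$ containing a large fixed dilate of $W_{1/2}-W_{1/2}$. Then $y_{st},z_{st}\in R$ for all $s,t$ in the corresponding classes. So $W$ contains $O(\Delta|W|/w)$ tubes.

Apply the map $(x,\lambda)\mapsto(r^\eta x,\lambda/4)$, and prolong the tubes to unit length. We obtain essentially distinct $\delta$-tubes in the unit ball, with $\delta=r^\eta\rho$. We use Theorem~\ref{t:WZ} with $\eps/4$ and with clustering constant $O(\Delta\rho^2/w)$. In the original coordinates, the union of the shadings has volume
\[\gtrapprox r^{\eps/2+K\eta}Nw/\Delta\gtrapprox r^{\eps/2+(K+1)\eta}\nu(F)/\Delta.\]

On the other hand, each point of a horizontal slice of the union is within $O(\rho)$ of a disc of radius $\rho$ whose preimage under $y+\lambda z$ has mass greater than $r^{-\eps}\Delta\rho^2$. So every slice has area $O(r^\eps\nu(F)/\Delta)$. For small $\eta$ this is a contradiction.
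\end{proof}

Now let $Z$ be moderate and planar, and let $\nu$ satisfy \eqref{e:frost} and $C_Z(F,r)\lessapprox\nu(F)\lessapprox1$. Call a map $g\colon F\to\R^2$ \emph{tame} if $\|g\|\lessapprox1$ and
\[\|g_{st}\|_R^2\lessapprox\E\|X_{st}\|_R^2\quad\text{for all $s,t$ and all ellipses $R$.}\]
Each $X_{st}$ is a linear image of a standard Gaussian vector in $\R^2$, and $\log\#F\lessapprox1$. So, with suitable implicit constants, $X$ is tame outside a negligible event.

Fix $0<\eps<1$, and put
\[c=\eps/(11+2/\eps),\qquad\kappa=r^c,\qquad\Lambda=\kappa^{-5-1/\eps}.\]
Then $\Lambda^2=\kappa r^{-\eps}$. We say that $Y\colon F\to\R^2$ is \emph{$D$-spread} on $F'\subset F$ if
\[\nu\{s\in F':|Y(s)-x|\le u\}\le Du^{2-\eps}\quad\text{for all $x\in\R^2$ and $u\ge r$.}\]
The next lemma shows that adding noise improves this property.

\begin{lemma}\label{l:improve}
Suppose that $Y-f$ is tame and that $Y$ is $D$-spread on $F'$, where $D\ge r^{-\eps}$. Let $X'$ be a copy of $X$, and let $\lambda$ be independent of it and uniform on $[0,1]$. Then $Y+\lambda X'$ is $\kappa^{1/3}D$-spread on a random set $F''\subset F'$ with $\E\nu(F'\setminus F'')\le r^\eta\nu(F)$, where $\eta=\eta(\eps)>0$.
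\end{lemma}

\begin{proof}
If $X'$ is not tame, take $F''=\emptyset$. Radii $u\ge1$ need no attention, since $\nu(F)\lessapprox1$. Fix one of the $O(\ell)$ scales $\rho=2^jr\le1$, and put $M=D\rho^{-\eps}$. It is enough to delete an expected mass at most $r^\eta\nu(F)$ so that, under $Y+\lambda X'$, every disc of radius $\rho/2$ receives mass $\lessapprox\kappa^{1/2}M\rho^2$.

Let $\sigma$ be the image of $\nu|_{F'}$ under $Y$. Let $\iR$ be the following finite family of rectangles. Their half-sides $a\le b\lessapprox1$ are of the form $2^i\rho$ with $i\ge0$, and for given $a,b$ their directions form a maximal $(a/b)$-separated set. Call $R\in\iR$ \emph{heavy at $t$} if $\sigma(Y(t)+R)>\kappa M|R|$. We claim that
\begin{equation}\label{e:heavy}
\sum_{R\in\iR}\nu\{t\in F':R\text{ is heavy at }t\}\lessapprox\kappa^{-2-1/\eps}\nu(F).
\end{equation}

Let $\psi_u$ be the isotropic centered Gaussian density with standard deviation $u$. Let $\psi_R$ be the centered Gaussian density with standard deviations $a,b$ along the sides of $R$. Spreadness gives $\sigma*\psi_u\lesssim Du^{-\eps}$ for $u\ge r$. Put $\rho'=C\kappa^{-1/\eps}\rho$ with $C$ large, and
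\[H_R=\sigma*\psi_R-\sigma*\psi_R*\psi_{\rho'}.\]
If $R$ is heavy at $t$, then $\sigma*\psi_R\gtrsim\kappa M$ on $Y(t)+B_\rho$. The subtracted term is $O(C^{-\eps}\kappa M)$ everywhere, so $H_R\gtrsim\kappa M$ on this disc. Each disc of radius $\rho$ has $\sigma$-mass at most $M\rho^2$. By Chebyshev's inequality,
\[\nu\{t\in F':R\text{ is heavy at }t\}\lesssim\kappa^{-2}M^{-1}\|H_R\|_2^2 .\]
Fix $a,b$ and sum over the directions. For $\zeta\ne0$ we have
\[\sum_R|\widehat\psi_R(\zeta)|^2\lesssim e^{-a^2|\zeta|^2}\Big(1+\frac1{a|\zeta|}\Big),\qquad|1-\widehat\psi_{\rho'}(\zeta)|^2\le\min\{1,\rho'|\zeta|\}.\]
The product of these two expressions is $O((\rho'/\rho)e^{-\rho^2|\zeta|^2})$. Plancherel's theorem gives
\[\sum_R\|H_R\|_2^2\lesssim(\rho'/\rho)\|\sigma*\psi_\rho\|_2^2\lesssim\kappa^{-1/\eps}M\nu(F).\]
Summing over the $O(\ell^2)$ pairs $a,b$ proves \eqref{e:heavy}.

Delete the points with more than $\kappa^{-3-1/\eps}$ heavy rectangles. By \eqref{e:heavy} their mass is $\lessapprox\kappa\nu(F)$. For a remaining $t$ and $R\in\iR$ let
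\[q(t,R)=\nu\{s\in F':Y_{st}\in R,\ X'_{st}\in R\}.\]
If $R$ is not heavy at $t$, then $q(t,R)\le\kappa M|R|$. If it is heavy, we split the points $s$ into two groups.

If $\E\|X_{st}\|_R^2\le\Lambda^2$ and $Y_{st}\in R$, then $\|f_{st}\|_R\lessapprox\Lambda$, because $Y-f$ is tame. By \eqref{e:frost}, these $s$ have mass $\lessapprox\Lambda^2|R|\le\kappa M|R|$.

For the other $s$ we have $\P(X'_{st}\in R)\lesssim1/\Lambda$. Also $\sigma(Y(t)+R)\lesssim M|R|$. So their expected contribution to $q(t,R)$ is $O(M|R|/\Lambda)$. The probability that this contribution exceeds $\kappa M|R|$ for some heavy $R$ is therefore $O(\kappa^{-4-1/\eps}/\Lambda)=O(\kappa)$. Delete $t$ if this happens.

Now $q(t,R)\lessapprox\kappa M|R|$ for all remaining $t$ and all $R\in\iR$. The same bound follows for every rectangle $R\supset B_\rho$. Indeed, the part of $R$ that can contain $Y_{st}$ or $X'_{st}$ lies in a member of $\iR$ of area $O(|R|)$. Apply Lemma~\ref{l:WZ} to the remaining points, with $y=Y$, $z=X'$, $\Delta\lessapprox\kappa M$, and $c/2$ in place of $\eps$. Deleting the points $t$ with $(t,\lambda)\in G$ completes the proof.
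\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mod} for type II]
The map $f$ is $r^{-3}$-spread on $F$. Apply Lemma~\ref{l:improve} successively $k=\lceil9/c\rceil$ times, with
\[D=\max\{\kappa^{j/3}r^{-3},r^{-\eps}\},\qquad j=0,\dots,k-1,\]
using independent copies $X^j$ of $X$ and independent uniform variables $\lambda_j$. With probability at least $1/2$, the map $Y=f+\sum_j\lambda_jX^j$ is $r^{-\eps}$-spread on a set of mass at least $\nu(F)/2$. In that case $v(Y)\gtrsim r^{2\eps}\nu(F)$.

Given the $\lambda_j$, the field $Y$ has the law of $f+(\sum\lambda_j^2)^{1/2}X$. Replacing $X$ by $X/\sqrt k$ changes $C_Z$ by a bounded factor. After renaming $\eps$, we have proved the following for every moderate planar field:
\begin{equation}\label{e:avg}
C_{f+X}(F,r)\le r^{-\eps}\E v(f+\Theta X).
\end{equation}
Here $\Theta\in[0,1]$ is independent of $X$, and its law depends only on $\eps$.

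It remains to remove $\Theta$. For $r\le a\le1$ let
\[U(a)=\sup_{1\le\theta\le1+a}\E v(f+\theta X).\]
Condition on a tame value of $X$, and regard $g=f+X$ as a drift. Let $X'$ be an independent copy of $X$. Let $H(a)$ be the integral of $C_{g+aX'}(F,r)$ over the event that $X$ is tame. Given $\Theta$, the field $f+X+a\Theta X'$ has the law of $f+\sqrt{1+a^2\Theta^2}\,X$. So \eqref{e:avg} gives
\begin{equation}\label{e:HU}
H(a)\le r^{-\eps}U(a^2).
\end{equation}

Suppose that $(S,R)$ satisfies \eqref{e:fit} for $g+aX'$. Then $\diam_Rg(S)\le1$ and $a\E\diam_RX'(S)\le2$. As $X$ is tame, $a\diam_RX(S)\lessapprox1$. It follows that $\diam_R(f+\theta X)(S)\lessapprox1$ for $1\le\theta\le1+a$, and that $\diam_Rf(S)\lessapprox1/a$. Hence
\begin{equation}\label{e:UH}
U(a)\lessapprox H(a),\qquad C_Z(F,r)\lessapprox a^{-2}H(a).
\end{equation}
Also $U(r)\lessapprox\E v(Z)$, since $\|X\|\lessapprox1$ outside a negligible event.

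Start from $a=r^{2^{-j}}$, and use \eqref{e:HU} and \eqref{e:UH} alternately $j$ times. This yields
\[C_Z(F,r)\lessapprox r^{-2^{1-j}-j\eps}\,\E v(Z).\]
Taking first $j$ large and then $\eps$ small proves the proposition.
\end{proof}

\subsection{From samples to deterministic coverings}
Now $F$ is an arbitrary finite set and $\E\|Z\|\le1$. The three lemmas of this subsection hold for every $m$ and every covariance.

Matrices carry the Hilbert--Schmidt inner product. Let $\iK$ be the set of symmetric positive semidefinite $m\times m$ matrices of trace one, and let
\[\phi(M)=\min_{Q\in\iK}\langle Q,M\rangle=\min_{|e|=1}\langle Me,e\rangle.\]
This function is $1$-Lipschitz.

\begin{lemma}\label{l:minimax}
Let $G$ be a centered Gaussian field of $m\times m$ matrices on a finite set $S$, with $\E|G(t)|^2\le u^2$ for all $t$, where $u>0$. Let $P$ be a fixed matrix. There is a deterministic map $Q\colon S\to\iK$ with
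\[\E\max_t\langle Q(t),G(t)+P\rangle\le\E\max_t\phi(G(t)+P)+2u .\]
\end{lemma}

\begin{proof}
Write $G$ as a linear function of a standard Gaussian vector $\xi$. Choose $\beta>0$ with $\beta^{-1}\log\#S\le u$. Let $Q$ minimize
\[\Phi(Q)=\beta^{-1}\E\log\sum_t\exp(\beta\langle Q(t),G(t)+P\rangle)\]
over $\iK^S$. Let $p_t(\xi)$ be the $t$th summand divided by the sum, and put $M(t)=\E(p_tG(t))/\E p_t$. Differentiating $\Phi$ at its minimum shows that
\[\langle Q(t),M(t)+P\rangle=\phi(M(t)+P).\]
Each $p_t$ is a log-concave function of $\xi$. So the Brascamp--Lieb inequality gives $\E(p_t|G(t)-M(t)|)\le u\,\E p_t$. The entropy of $(p_t)$ is at most $\log\#S$. Therefore
\begin{align*}
\Phi(Q)&\le u+\E\sum_tp_t\langle Q(t),G(t)+P\rangle=u+\sum_t(\E p_t)\,\phi(M(t)+P)\\
&\le2u+\E\sum_tp_t\,\phi(G(t)+P).
\end{align*}
Since $\Phi(Q)\ge\E\max_t\langle Q(t),G(t)+P\rangle$, the lemma follows.
\end{proof}

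Let $k=\lceil\ell^4\rceil$, and let $X^1,\dots,X^k$ be independent copies of $X$. Let $\bX(t)$ be the $m\times k$ matrix with columns $X^l(t)$, and let $\bX^\circ(t)$ consist of its first $m$ columns.

\begin{lemma}\label{l:atoms}
There are a constant $c=c(m)>0$ and a partition of $F$ into $J\le\exp(O(\ell^3))$ sets, called atoms, with the following property. Each atom $S$ has a base point $o\in S$ and an invertible linear map $T$ of $\R^m$ such that, with $P=r(TT^{\mathsf T})^{1/2}$,
\begin{gather}
\diam f(S)\le r,\qquad\E\max_{t\in S}|TX_{to}|\lesssim1,\qquad\max_{t\in S}\E|TX_{to}|^2\le\ell^{-2},\label{e:a}\\
\E\max_{t\in S}\phi(T\bX^\circ_{to}+P)\ge c .\label{e:b}
\end{gather}
\end{lemma}

\begin{proof}
For $S\subset F$ let $W(S)$ be the symmetric convex body with support function
\[e\mapsto r|e|+\E\max_{s,t\in S}\langle X_{st},e\rangle.\]
Then $r^m\lesssim|W(S)|\lesssim1$. First split $F$ into $O(r^{-m})$ sets with $\diam f(S)\le r$. We show that any such $S$ splits into $\exp(O(\ell^2))$ pieces, each of which is an atom or has $|W(\cdot)|\le|W(S)|/2$. After $O(\ell)$ rounds only atoms remain.

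By John's theorem choose $T$ with $TW(S)\subset B_1$ and $|TW(S)|\gtrsim1$. For $S'\subset S$, the support function of $TW(S')$ at a unit vector $e$ is
\begin{equation}\label{e:supp}
|Pe|+\E\max_{s,t\in S'}\langle TX_{st},e\rangle\le1 .
\end{equation}
Sudakov's inequality, applied to each coordinate of $TX$, splits $S$ into $\exp(O(\ell^2))$ pieces satisfying \eqref{e:a} for any choice of base points.

Suppose that a piece fails \eqref{e:b}. Apply Lemma~\ref{l:minimax} on it to $G(t)=T\bX^\circ_{to}$. For small $r$ we get a map $Q(\cdot)$ with $\E\max_t\langle Q(t),G(t)+P\rangle\le2c$. Split the piece into $O_c(1)$ sets $S'$, on each of which $Q(t)$ is within $c$ of a fixed $Q\in\iK$. By \eqref{e:a} and \eqref{e:supp},
\[\E\max_{t\in S'}\langle Q,G(t)\rangle+\langle Q,P\rangle\lesssim c,\]
where the implicit constant does not depend on $c$.

Let $e_1,\dots,e_m$ be orthonormal eigenvectors of $Q$, where $e=e_1$ has eigenvalue at least $1/m$. The processes $G(t)e_j$ are independent copies of $TX_{to}$. By Jensen's inequality and symmetry,
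\[\E\max_{t\in S'}\langle Q,G(t)\rangle\ge\frac1{2m}\E\max_{s,t\in S'}\langle TX_{st},e\rangle .\]
As $0\le P\le I$, we also have $\langle Q,P\rangle\ge\langle Pe,e\rangle/m\ge|Pe|^2/m$. So the left side of \eqref{e:supp} is $O(\sqrt c)$ for this $e$. Hence $|TW(S')|\lesssim\sqrt c$, and $|W(S')|\le|W(S)|/2$ if $c$ is small.
\end{proof}

\begin{lemma}\label{l:sample}
Let $L\le1/r$. Suppose that, with probability at least $0.9$, there are sets $E_i$ covering $F$ and ellipsoids $R_i\supset B_r$ such that $\sum_i|R_i|\le L$ and
\begin{equation}\label{e:emp}
\|f_{st}\|_{R_i}^2+\sum_{l=1}^k\|X^l_{st}\|_{R_i}^2\le1\quad\text{for all }s,t\in E_i .
\end{equation}
Then $C_Z(F,r)\lessapprox L$.
\end{lemma}

\begin{proof}
Choose such a cover as a function of $\bX$ whenever one exists. It has $O(r^{-m-1})$ members. The least singular value of a standard Gaussian $m\times k$ matrix is at least $\sqrt k/2$ with probability $1-e^{-c'k}$, for some $c'>0$. Since $\log J=o(k)$, with probability at least $0.99$ we have
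\begin{equation}\label{e:JL}
k\,\E\|X_{oo'}\|_R^2\le4\sum_l\|X^l_{oo'}\|_R^2
\end{equation}
for all base points $o,o'$ of atoms and all ellipsoids $R$.

Fix an atom $S$, with its $o$, $T$ and $P$. By \eqref{e:a} and Chevet's inequality, with probability at least $0.99$,
\begin{equation}\label{e:chev}
\max_{t\in S}|T\bX_{to}|\lesssim\ell .
\end{equation}
Say that $i$ \emph{captures} $S$ if \eqref{e:chev} holds, $E_i$ meets $S$, and $TR_i\supset B_{c/8}$. We claim that, with probability at least $1/2$, the cover exists, \eqref{e:JL} holds, and $S$ is captured by some $i$.

Let $U$ be a uniformly distributed $k\times m$ matrix with orthonormal columns, independent of $\bX$. Then $\bX U$ has the law of $\bX^\circ$. The maximum in \eqref{e:b} is an $O(1/\ell)$-Lipschitz function of a standard Gaussian vector. So with probability at least $0.99$ there is a $\tau\in S$ with
\[\phi(T\bX_{\tau o}U+P)\ge c/2.\]
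For each $E_i$ that meets $S$, choose $s_i\in E_i\cap S$ depending only on $\bX$. Given $\bX$ satisfying \eqref{e:chev}, concentration on the sphere shows that $|T\bX_{s_io}U|>c/4$ has probability $O(e^{-c'\ell^2})$. So with conditional probability at least $0.99$ this happens for no $i$.

When all these events occur, take $i$ with $\tau\in E_i$. Then
\[\langle T\bX_{\tau s_i}Ue,e\rangle+\langle Pe,e\rangle\ge c/4\quad\text{for every unit vector }e.\]
Now $\bX_{\tau s_i}Ue\in R_i$ by \eqref{e:emp}, and $Pe\in TB_r\subset TR_i$. So the support function of $TR_i$ is at least $c/8$ on the unit sphere. This proves the claim.

Consequently, for any family of atoms there is a value of $\bX$ for which the cover exists, \eqref{e:JL} holds, and at least half of the family is captured. Fix this value. Let $S_i$ be the union of the atoms captured by $i$.

Let $o,o'$ be the base points of two of these atoms. Passing from $o$ to $o'$ through two points of $E_i$, we get from \eqref{e:a}, \eqref{e:emp} and \eqref{e:chev} that
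\[\|f_{oo'}\|_{R_i}\le3,\qquad\sum_l\|X^l_{oo'}\|^2_{R_i}\lesssim\ell^2.\]
By \eqref{e:JL}, $\E\|Z_{oo'}\|_{R_i}^2\lesssim1$. Moreover, for each of these atoms $S$, the variable $\max_{t\in S}\|Z_{to}\|_{R_i}$ has mean and Lipschitz constant $O(1)$, by \eqref{e:a}. Concentration now gives
\[\E\diam_{R_i}Z(S_i)\lesssim\sqrt{\log(2J)}\lessapprox1.\]
Thus $C_Z(\bigcup_iS_i,r)\lessapprox L$. Repeat the argument with the atoms not yet captured. After $O(\log(2J))$ rounds none is left, and the lemma follows.
\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
Assume $\eps<1/4$. Let $\theta$ be a diagonal matrix with entries in $[0,1]$; in type II let it be a scalar. We first show that
\begin{equation}\label{e:mono}
\E v(f+\theta X)\lesssim r^{-\eps}\E v(Z).
\end{equation}
Let $X'$ be an independent copy of $X$, and put $g=f+\theta X$. Then $Z'=g+\sqrt{I-\theta^2}\,X'$ has the law of $Z$. Condition on $X$. Outside a negligible event, $\|g\|\lessapprox1$. Choose a maximal set $F_0\subset F$ on which the values of $g$ are $r$-separated.

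The conditioned field $Z'$ is moderate on $F_0$ and has the same type as $Z$. By Jensen's inequality, \eqref{e:fit} for $Z'$ implies $\diam_{R_j}g(S_j)\le1$. Hence Proposition~\ref{p:mod} gives
\[v(g)\lesssim C_{Z'}(F_0,r)\le r^{-\eps}\E(v(Z')\mid X).\]
Taking expectations proves \eqref{e:mono}.

Let $\Gamma_1,\dots,\Gamma_k$ be independent random diagonal matrices, independent of $\bX$. In type I their diagonal entries are independent standard normal variables. In type II each is a standard normal scalar. Put
\[Y=f+k^{-1}\sum_{l=1}^k\Gamma_lX^l .\]
Given the $\Gamma_l$, this field has the law of $f+\theta X$, with $\theta$ as above outside a negligible event. So $\E v(Y)\lesssim r^{-\eps}\E v(Z)$. Therefore, with probability at least $0.9$, the sample $\bX$ satisfies
\[\max_l\|X^l\|\le\ell\quad\text{and}\quad\E(v(Y)\mid\bX)\lesssim r^{-\eps}\E v(Z).\]

Fix such a sample. Choose $F_1\subset F$ whose image under $(f,\bX)$ is an $r$-net of the image of $F$, with $\log\#F_1\lesssim k\ell$. Given $\bX$, the field $Y$ is moderate on $F_1$ and has the same type as $Z$. Proposition~\ref{p:mod} gives sets $E_i$ covering $F_1$ and ellipsoids $R_i\supset B_r$ that satisfy \eqref{e:fit} for $Y$, with $\sum|R_i|\lesssim r^{-2\eps}\E v(Z)$.

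For every $x\in\R^m$ and every ellipsoid $R$ we have $\E\|\Gamma_1x\|_R^2\ge\|x\|_R^2/m$. It follows that
\[\|f_{st}\|_{R_i}\le1\quad\text{and}\quad\sum_l\|X^l_{st}\|^2_{R_i}\lesssim k^2\qquad(s,t\in E_i).\]
Assign each point of $F$ to a nearest point of the net, and dilate the ellipsoids by $O(k)$. This gives a cover of $F$ that satisfies \eqref{e:emp}, with $L\lessapprox r^{-2\eps}\E v(Z)$. By Lemma~\ref{l:sample}, $C_Z(F,r)\lessapprox r^{-2\eps}\E v(Z)$. As $\eps$ is arbitrary, the theorem is proved.
\end{proof}

\section{Examples}\label{s:ex}

This section proves Theorem~\ref{t:ex}.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Let $\xi$ be standard normal, let $X(t)=\xi t$, and let $A$ be the unit disc in $\R^2$. Then $\Dim X(A)=2$ almost surely. However, $\P(|X_{st}|\le r)\ge\P(|\xi|\le r/2)\gtrsim r$ for all $s,t\in A$. So $\Dim_XA\le1$.

For (ii) take $f(t,x)=\max\{x,0\}$. With positive probability the image of $[1,2]$ is a point, and with positive probability it is a non-degenerate interval.
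\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $a=1/(2N)$ and $\delta_0=1$. Choose $r_k\le\delta_{k-1}^k$ decreasing very rapidly, and put
\[L_k=\lceil\exp(r_k^{-2a})\rceil,\qquad\delta_k=L_k^{-2},\qquad N_k=\lfloor\delta_{k-1}/(4r_k)\rfloor .\]
Let $A$ consist of the sums $t=\sum_{k\ge1}(u_kr_k+w_k\delta_k)$ with integer digits $0\le u_k<N_k$ and $0\le w_k<L_k$. Fixing the digits up to level $k$ defines a \emph{cylinder} of level $k$. These cylinders have diameter at most $\delta_k/2$ and mutual distance at least $\delta_k/2$. Their number is at most $L_k/r_k\le1/\delta_k$.

Take independent standard normal variables $\xi_{k,w}$, and set $X(t)=\sum_kr_k\xi_{k,w_k}$ on $A$. Almost surely $\max_w|\xi_{k,w}|\lesssim r_k^{-a}$ for large $k$, so the series converges uniformly. Extend $X$ linearly across the gaps of $A$, and by constants outside. If the digits of $s,t\in A$ first differ at level $k$, then
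\[(\E X_{st}^2)^{1/2}\lesssim r_k\lesssim\log^{-N}(1/|s-t|).\]

Each $\xi_{k,w}$ falls into a given unit subinterval of $[-r_k^{-a},r_k^{-a}]$ with probability $\gtrsim L_k^{-1/2}$. So almost surely, for all large $k$, every such interval with integer endpoints contains some $\xi_{k,w}$. The graph over any given cylinder then contains $\gtrsim N_kr_k^{-a}=r_k^{-1-a+o(1)}$ points that are $r_k/2$-separated. By Baire's theorem, $\Dim X^*(A)\ge1+a$.

Now let $r_{k+1}<r\le r_k$. We partition $A$ into $p$ cells of diameter at most $r$, on each of which $(\E X_{st}^2)^{1/2}\lesssim\sigma$, so that
\[p\max\{1,\sigma/r\}\le r^{-1-o(1)}.\]
If $r\ge2/L_k$, define the cells by fixing the digits of lower levels together with $u_k$. Then $p\le1/r_k$ and $\sigma=r_k$. If $r<2/L_k$, intersect the cylinders of level $k$ with grid intervals of length $r$. Then $p\lesssim L_k/r_k+1/r\le r^{-1-o(1)}$ and $\sigma=r_{k+1}<r$.

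Let $\mu$ be a probability measure on $A$. The cells of mass less than $r^\eps/p$ have total mass at most $r^\eps$. For $t$ in any other cell,
\[\E\mu\{s:|X^*(s)-X^*(t)|\le2r\}\gtrsim r^\eps p^{-1}\min\{1,r/\sigma\}\ge r^{1+\eps+o(1)}.\]
The Borel--Cantelli lemma along dyadic $r$ gives $\Dim_{X^*}A\le1$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Let $\xi$ be a standard Gaussian vector in $\R^3$, let $X(t)=\xi\times t$, and let $A=[0,1]^3$. The image lies in a plane, so $\Dim X(A)\le2$.

Suppose that $(S,R)$ satisfies \eqref{e:fit}. We may assume that $S$ is compact. For $u\in S-S$, the vector $\xi\times u$ is $|u|$ times a standard Gaussian vector in $u^\perp$. So a fixed dilate of $R$ contains the disc of radius $|u|$ in $u^\perp$.

Let $u_1\in S-S$ have maximal length $a_1$, and let $u_2\in S-S$ have maximal distance $a_2$ from the line $\R u_1$. The disc belonging to $u_2$ reaches distance $a_2$ from $u_1^\perp$. Therefore $|R|\gtrsim a_1^2a_2\gtrsim|S|$. Hence $C_X(E,r)$ is at least a constant times the outer measure of $E$, and $\Dim^C_XA\ge3$.
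\end{proof}

\begin{proof}[Proof of {\rm(v)}]
Let $K\subset\R^d\times[1,\infty)$ be compact and contain a unit segment in every direction. Denote its horizontal slices by $K_u$. For compact $K'$ we have $\int|K'_u+D_r|\,\mathrm du\le|K'+D_r|$. Markov's inequality and the Borel--Cantelli lemma therefore give $\Dim K_u\le\Dim K-1$ for almost every $u$.

There is a non-degenerate compact interval $I$ such that the compact set
\[A=\{(x,y)\in\R^d\times B_1:x+uy\in K_u\text{ for all }u\in I\}\]
has a projection of positive measure to the second factor. Fix $k$, let $\xi$ be standard normal, and define
\[Z\big((x_i,y_i)_{i\le k}\big)=(y_i+\xi x_i)_{i\le k}\in\R^{dk}.\]
The drift is $f=(y_i)_{i\le k}$. The event $|\xi|\le r$ shows that $V_Z(E,r)\gtrsim r|f(E)+D_r|$ for $E\subset A^k$. In any countable decomposition of $A^k$, some piece $E$ has $f(E)$ of positive outer measure. So $\Dim^V_ZA^k\ge dk-1$.

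With positive probability $u=1/\xi$ lies in $I$, and then $Z(A^k)\subset\xi\,(K_u)^k$. The assumed formula thus gives $dk-1\le k(\Dim K-1)$. Letting $k\to\infty$ yields $\Dim K=d+1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} R.~Balka, Packing dimension of images and graphs of Gaussian random fields with drift, arXiv:1610.06474.
\bibitem{BL} H.~J.~Brascamp, E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976).
\bibitem{CPS} P.~H.~A.~Charmoy, Y.~Peres, P.~Sousi, Minkowski dimension of Brownian motion with drift, arXiv:1208.0586.
\bibitem{Ch} V.~Chv\'atal, A greedy heuristic for the set-covering problem, \emph{Math. Oper. Res.} 4 (1979).
\bibitem{Co} A.~C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, \emph{Amer. J. Math.} 99 (1977).
\bibitem{DMWX} Y.~Du, J.~Miao, D.~Wu, Y.~Xiao, Packing dimensions of the images of Gaussian random fields, \emph{Statist. Probab. Lett.} 106 (2015).
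\bibitem{FH} K.~J.~Falconer, J.~D.~Howroyd, Packing dimensions of projections and dimension profiles, \emph{Math. Proc. Cambridge Philos. Soc.} 121 (1997).
\bibitem{FO} K.~F\"assler, T.~Orponen, Constancy results for special families of projections, arXiv:1208.1876.
\bibitem{GSW} L.~Guth, N.~Solomon, H.~Wang, Incidence estimates for well spaced tubes, \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem{GWZ} L.~Guth, H.~Wang, J.~Zahl, A streamlined proof of the Kakeya set conjecture in $\R^3$, arXiv:2601.14411.
\bibitem{HST} D.~M.~Hua, A.~Song, S.~Tudose, On Talagrand's convexity conjecture, arXiv:2605.10908.
\bibitem{Ke} T.~Keleti, Are lines much bigger than line segments?, \emph{Proc. Amer. Math. Soc.} 144 (2016).
\bibitem{LPSW} C.-K.~Lai, Y.~Pang, R.~Sethi, C.~Wang, The Kakeya problem for codimension-two planes in $\R^n$, arXiv:2610.10603.
\bibitem{LT} M.~Ledoux, M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
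\bibitem{NSV} F.~Nazarov, M.~Sodin, A.~Volberg, The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions, arXiv:math/0108212.
\bibitem{T} M.~Talagrand, Regularity of Gaussian processes, \emph{Acta Math.} 159 (1987).
\bibitem{Tao} T.~Tao, The Bochner--Riesz conjecture implies the restriction conjecture, \emph{Duke Math. J.} 96 (1999).
\bibitem{WZ} H.~Wang, J.~Zahl, Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions, arXiv:2502.17655.
\bibitem{XW} X.~Wang, OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective, arXiv:2611.30274.
\bibitem{X} Y.~Xiao, Packing dimension of the image of fractional Brownian motion, \emph{Statist. Probab. Lett.} 33 (1997).
\end{thebibliography}

\end{document}
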